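\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hX}{\widehat{X}}
\DeclareMathOperator{\Sing}{Sing}

\title{Rigidity of Decompositions and Bronowski's Conjecture\\ for Smooth Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
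\maketitle

\begin{abstract}
Let $X\subset\PP^{h(n+1)-1}$ be a variety of dimension $n$. Bronowski's conjecture from 1933 asserts that a general point lies in the span of a unique $h$-tuple of points of $X$ if and only if the projection of $X$ from $h-1$ general tangent spaces is birational. Massarenti and Mella found counterexamples that are singular and have degenerate Gauss map, which left the conjecture open for smooth varieties.

This paper determines for which $h$ the conjecture holds for all smooth varieties. We prove it for $h=2$ in every dimension: a smooth $X\subset\PP^{2n+1}$ has one apparent double point if and only if its general tangential projection is birational. For every $h\geq 3$ we construct smooth counterexamples. We also show that a non-degenerate Gauss map does not suffice for any $h\geq2$. A decomposition can be viewed as a framework whose measurement is the sum of its points, and our tools resemble the infinitesimal flexes and extension operations of graph rigidity theory.
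\end{abstract}

\section{Introduction}

Suppose a vector is known to be the sum of $h$ points $x_1,\dots,x_h$ on the cone over a variety $X$. Does the sum determine the summands? In other words, is the equation
\begin{equation}\label{eq:intro}
y_1+\dots+y_h=x_1+\dots+x_h,
\end{equation}
with unknowns $y_i$ on the cone, solved only by reordering the $x_i$? The most classical case is the one with as many equations as unknowns, that is, $X$ has dimension $n$ and lies in $\PP^{h(n+1)-1}$. Uniqueness then gives a canonical form for a general vector, as in Sylvester's theorem on binary forms of odd degree. For $h=2$ it says that exactly one secant line of $X$ passes through a general point, and $X$ is said to have \emph{one apparent double point}. The study of these varieties goes back to Severi and Edge; see \cite{CMR}.

The problem becomes simpler if $h-1$ of the summands are only allowed to move within their tangent spaces. These unknowns then occur linearly and can be eliminated. What remains is to invert the projection of $X$ from $h-1$ tangent spaces. Bronowski \cite{Bro} claimed that nothing is lost in this simplification: the general decomposition is unique if and only if the general tangential projection is birational. No complete proof was given, and the claim became known as Bronowski's conjecture.

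That uniqueness implies birationality was proved by Ciliberto, Mella and Russo \cite{CMR} for $h=2$ and by Ciliberto and Russo \cite{CR06} in general. This implication is the starting point of the classification of identifiable Veronese varieties by Galuppi and Mella \cite{GM}. For the converse, the positive results known to us rest on classification in dimension at most three \cite{CMR,CR06} or require further hypotheses, see \cite{CR11}. Massarenti and Mella \cite{MM} showed that the converse fails for certain secant varieties of rational normal curves. These are singular and have degenerate Gauss map, and the amended form of the conjecture considered in \cite{MM} assumes that the Gauss map is non-degenerate. Every smooth non-linear variety satisfies this assumption, by Zak's theorem \cite{Zak}. To our knowledge the smooth case has remained open, even for $h=2$.

The question can also be seen from the viewpoint of Cruickshank, Mohammadi, Nixon and Tanigawa \cite{CMNT}. They treat identifiability under algebraic measurements as a rigidity problem, and they study how non-generic projections affect secant varieties. In that language $(x_1,\dots,x_h)$ is a framework, its measurement is the sum, and uniqueness in (\ref{eq:intro}) is global rigidity. We use two tools, one for each half of the paper.

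The first is the study of infinitesimal flexes at special frameworks. For $h=2$ we show that, if the tangential projection is birational, then every hypersurface of infinitesimally flexible frameworks is contracted by the measurement map. For smooth $X$ the measurement map is then a covering outside a set of codimension two, and so it has degree one. This proves the conjecture for smooth varieties when $h=2$. Discarding a set of codimension two and appealing to topology follows the pattern of the global rigidity theorem of Gortler, Healy and Thurston \cite{GHT}.

The second is an extension operation. It is observed in \cite[Section 7.4]{CMNT} that, for multilinear measurements, adding a vertex whose position is determined by linear equations preserves global rigidity. We use an analogous operation on varieties, which changes neither the number of decompositions nor the degree of the tangential projection. We apply it to a join of rational normal curves, a variant of the examples in \cite{MM}. When $h\geq3$ the extension has enough new coordinates to be smooth. The resulting counterexamples are non-generic projections of Segre--Veronese varieties.

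\medskip
\noindent{\bf Outline.} Section~\ref{sec:rigid} states the conjecture and gives two basic examples. Section~\ref{sec:tools} collects standard tools. In Section~\ref{sec:suff} we prove the conjecture for $h=2$ for all smooth varieties and for varieties with mild singularities (Theorem~\ref{thm:two} and Corollary~\ref{cor:mild}). Section~\ref{sec:ext} introduces the extension operation. It yields smooth counterexamples for every $h\geq3$ (Theorem~\ref{thm:smooth}), linearly normal ones (Theorem~\ref{thm:normal}), and a fourfold with birational Gauss map for $h=2$ (Theorem~\ref{thm:gauss}). Section~\ref{sec:concl} lists the cases that remain open.

\medskip
\noindent{\bf Notation.} We work over $\C$, and varieties are irreducible. For a vector space $V$, we write $\PP(V)$ for its space of lines. For $X\subset\PP(V)$ of dimension $n$, let $\hX\subset V\setminus\{0\}$ be the cone over the smooth locus $X_{\rm reg}$. For $x\in\hX$, let $T_x\subset V$ be the tangent space of $\hX$ at $x$. It has dimension $n+1$ and depends only on the point $[x]$. We write $Y^{[2]}$ for the Hilbert scheme of subschemes of length two of $Y$. If $Y$ is smooth of dimension $n$, then $Y^{[2]}$ is the quotient of the blow-up of $Y\times Y$ along the diagonal by the exchange of factors. It is then a smooth variety of dimension $2n$, in which the non-reduced subschemes form a prime divisor. A morphism \emph{contracts} a divisor $D$ if the image of $D$ has dimension less than $\dim D$.

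\section{Rigidity of Decompositions}\label{sec:rigid}

\subsection{Two measurement maps}

\begin{setup}\label{setup}
Let $n\geq1$ and $h\geq2$, let $V$ be a vector space of dimension $h(n+1)$, and let $X\subset\PP(V)$ be a projective variety of dimension $n$ that lies in no hyperplane. The \emph{measurement map} is
\[
\Phi:\hX^h\to V,\qquad (x_1,\dots,x_h)\mapsto x_1+\dots+x_h.
\]
For $x_1,\dots,x_{h-1}\in\hX$ and $W=T_{x_1}+\dots+T_{x_{h-1}}$, the \emph{tangential map} is
\[
\pi:\hX\to V/W,\qquad y\mapsto y+W.
\]
It induces the \emph{tangential projection} $\tau:X\dashrightarrow\PP(V/W)$.
\end{setup}

We call a point of $\hX^h$ a \emph{framework}. An \emph{infinitesimal flex} of $(x_1,\dots,x_h)$ is a vector in the kernel of $d\Phi$, that is, a tuple of vectors $u_i\in T_{x_i}$ with $\sum_i u_i=0$. The frameworks with a non-zero infinitesimal flex form the Terracini locus in the sense of Ballico and Chiantini \cite{BC}.

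\begin{definition}
Let $\delta_h(X)=(\deg\Phi)/h!$ be the number of unordered decompositions of a general vector. Let $\theta_h(X)$ be the degree of $\pi$ for general $x_1,\dots,x_{h-1}$. Here a map that is not dominant has degree zero. We say that $X$ is \emph{$h$-identifiable} if $\delta_h(X)=1$.
\end{definition}

Since $\dim V/W\geq n+1$, a dominant $\pi$ is generically finite. The maps $\pi$ and $\tau$ have the same degree, because $\pi$ commutes with scaling. Hence $\theta_h(X)=1$ means that $\tau$ is a birational map to $\PP^n$.

\begin{conjecture}[Bronowski \cite{Bro}]\label{conj}
Assume Setup~\ref{setup}. Then $\delta_h(X)=1$ if and only if $\theta_h(X)=1$.
\end{conjecture}

\subsection{Examples}

Let $\nu(s)=(1,s,\dots,s^{2h-1})\in\C^{2h}$. We regard $\C^{2h}$ as the dual of the space of polynomials of degree at most $2h-1$, so that $\nu(s)$ is evaluation at $s$.

\begin{example}[Rational normal curves]\label{ex:rnc}
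By Sylvester's theorem, a general $p\in\C^{2h}$ can be written as $\sum_{i=1}^h w_i\nu(s_i)$ in exactly one way, up to the order of the terms.

For the tangential problem, fix distinct numbers $c_1,\dots,c_{h-1}$ and consider
\begin{equation}\label{eq:rnc}
w\nu(s)+\sum_{i=1}^{h-1}\big(a_i\nu(c_i)+b_i\nu'(c_i)\big)=p
\end{equation}
in the unknowns $w,s,a_i,b_i$. The $2h-2$ vectors $\nu(c_i),\nu'(c_i)$ are independent. Their annihilator is spanned by the polynomials $g_0(s)=\prod_i(s-c_i)^2$ and $g_1(s)=sg_0(s)$. Hence, for general $p$, Equation (\ref{eq:rnc}) has exactly one solution, and it has $s=p(g_1)/p(g_0)$ and $w=p(g_0)/g_0(s)$. Note that $s$ is general when $p$ is. Thus $\delta_h=\theta_h=1$ for the rational normal curve in $\PP^{2h-1}$.
\end{example}

\begin{example}[Joins]\label{ex:join}
Consider the join of two such curves in complementary subspaces, parametrised by $(w_1\nu(s_1),w_2\nu(s_2))$. The tangential problem splits into two copies of (\ref{eq:rnc}), so $\theta_h=1$. A general vector determines $h$ summands in each block, but not how they are matched, so $\delta_h=h!$. This variety is singular and its Gauss map is degenerate. The same regrouping of summands underlies the counterexamples in \cite{MM}.
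\end{example}

\section{Tools for Analysing Identifiability}\label{sec:tools}

The results of this section are known. We include the short proofs for completeness.

\begin{lemma}\label{lem:birational}
Let $f:Y\to Y'$ be a birational morphism of smooth varieties and let $D\subset Y$ be a prime divisor.
\begin{itemize}
\item[{\rm (i)}] If $D$ is not contracted, then $f$ is a local isomorphism at a general point of $D$.
\item[{\rm (ii)}] If $df$ is singular at every point of $D$, then at every smooth point of $D$ the kernel of $df$ contains a non-zero vector tangent to $D$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), the local rings of $D$ and $\overline{f(D)}$ are discrete valuation rings of the same field, and the first dominates the second. So they are equal. In (ii), $D$ is contracted by (i). Hence the differential of $f|_D$ has rank less than $\dim D$ at every smooth point.
\end{proof}

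\begin{lemma}\label{lem:cover}
Let $P$ be a smooth variety of dimension $N$ and let $\sigma:P\to\PP^N$ be a dominant morphism. Suppose that $\sigma$ is proper over the complement of a closed set $\Sigma$ of codimension at least two. If $\sigma$ contracts every prime divisor along which $d\sigma$ is singular, then $\sigma$ is birational.
\end{lemma}
\begin{proof}
The set $R$ where $d\sigma$ is singular is the zero set of a determinant, so it is a union of prime divisors. Hence $\Omega=\PP^N\setminus(\Sigma\cup\overline{\sigma(R)})$ has a complement of codimension at least two, and is therefore simply connected. The map $\sigma^{-1}(\Omega)\to\Omega$ is proper and a local isomorphism in the Euclidean topology, so it is a covering. Its source is connected since $P$ is irreducible. So it has one sheet.
\end{proof}

The next proposition contains the known direction of Conjecture~\ref{conj}.

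\begin{prop}[\cite{CMR,CR06}]\label{prop:easy}
Assume Setup~\ref{setup}. Then $\theta_h(X)\leq\delta_h(X)$, and one of these numbers is positive if and only if the other is.
\end{prop}
\begin{proof}
By their differentials, each of $\Phi$ and $\pi$ is dominant exactly when $V=T_{x_1}\oplus\dots\oplus T_{x_h}$ for general $x_i$. Assume this holds, and take $x_1,\dots,x_{h-1}$ and $q\in V$ general. Choose local holomorphic parametrisations $\gamma_i:(T_{x_i},0)\to(\hX,x_i)$ whose derivative at $0$ is the identity. The equation
\[
\sum_{i=1}^{h-1}\frac{\gamma_i(\varepsilon u_i)-x_i}{\varepsilon}+y=q\qquad(u_i\in T_{x_i},\ y\in\hX)
\]
extends holomorphically to $\varepsilon=0$, where it reads $\sum_i u_i+y=q$. There it has $\theta_h(X)$ solutions, each with invertible Jacobian, so they persist for small $\varepsilon\neq0$. They give frameworks $(\gamma_1(\varepsilon u_1),\dots,\gamma_{h-1}(\varepsilon u_{h-1}),\varepsilon y)$ with sum $\sum_i x_i+\varepsilon q$, at which $d\Phi$ is invertible. These frameworks are distinct as unordered tuples, since $\varepsilon y$ is the only short summand. They persist when the sum is perturbed to a general vector.
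\end{proof}

\section{A Sufficient Condition for $2$-identifiability}\label{sec:suff}

Throughout this section we assume Setup~\ref{setup} with $h=2$, so that $X\subset\PP(V)=\PP^{2n+1}$. We write $\pi_x$ and $\tau_x$ for the tangential map and the tangential projection from $T_x$.

\subsection{The secant map}

Every subscheme $Z\subset X$ of length two spans a line $\langle Z\rangle$. Let
\[
P=\{(Z,p): Z\in (X_{\rm reg})^{[2]},\ p\in\langle Z\rangle\},\qquad \sigma:P\to\PP(V),\quad (Z,p)\mapsto p.
\]
This is a $\PP^1$-bundle over $(X_{\rm reg})^{[2]}$, so $P$ is a smooth variety of dimension $2n+1$. Let $\Gamma_0\subset P$ be the locus where $p\in Z$, and let $\Gamma_1\subset P$ be the prime divisor where $Z$ is non-reduced. Put
\[
\cU=\{(x,y)\in\hX\times\hX:[x]\neq[y]\}.
\]
The map $(x,y)\mapsto(\{[x],[y]\},[x+y])$ identifies $P\setminus(\Gamma_0\cup\Gamma_1)$ with the quotient of $\cU$ by simultaneous scaling and the exchange of $x$ and $y$. This action is free, and $\sigma$ is induced by $\Phi$. Hence $\deg\sigma=\delta_2(X)$. Moreover, $d\sigma$ is singular at the image of $(x,y)$ if and only if $(x,y)$ has a non-zero infinitesimal flex. The infinitesimal flexes of $(x,y)$ are the pairs $(w,-w)$ with $w\in T_x\cap T_y$.

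We will apply Lemma~\ref{lem:cover} to $\sigma$. The next two subsections deal with the divisors that meet the image of $\cU$ and with $\Gamma_1$, respectively.

\subsection{Infinitesimal flexes in codimension one}

The tangential map controls motions in which only one of the two points moves. The key observation is that two such motions, one for each point, can be added.

\begin{lemma}\label{lem:flex}
Suppose $\theta_2(X)=1$. Let $F\subset\cU$ be a prime divisor such that $T_x\cap T_y\neq0$ for all $(x,y)\in F$. Then $\Phi$ contracts $F$.
\end{lemma}
\begin{proof}
Let $(x,y)$ be a general point of $F$, and let $H\subset T_x\oplus T_y$ be the tangent hyperplane of $F$ there. It suffices to find a non-zero infinitesimal flex in $H$. If $\dim(T_x\cap T_y)\geq2$, then the flexes form a space of dimension at least two, which meets $H$ non-trivially. So suppose $T_x\cap T_y=\C w$.

\begin{claim}\label{claim:one}
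We have $(0,w)\in H$.
\end{claim}
\begin{proof}
Suppose first that $F$ does not dominate the first factor. Then $F$ is dense in $F'\times\hX$ for a divisor $F'\subset\hX$, and so $H$ contains $0\oplus T_y$.

Now suppose that $F$ dominates the first factor. Then $x$ is a general point of $\hX$, so $\pi_x:\hX\to V/T_x$ is a birational morphism of smooth varieties. By generic smoothness, the slice $\{y':(x,y')\in F\}$ is smooth of dimension $n$ at $y$. Let $D\subset\hX$ be the closure of its component through $y$. The kernel of $d\pi_x$ at any $y'\in\hX$ is $T_x\cap T_{y'}$, so $d\pi_x$ is singular along $D$. By Lemma~\ref{lem:birational}(ii), the kernel $\C w$ at $y$ is tangent to $D$. Hence $(0,w)$ is tangent to $F$.
\end{proof}

The hypotheses are symmetric in the two factors, so Claim~\ref{claim:one} also gives $(w,0)\in H$. Therefore $(w,-w)\in H$.
\end{proof}

\subsection{Colliding points}

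We next compare $\sigma$ along $\Gamma_1$ with $\tau_x$ near $x$. Both are governed by the same derivatives of a local parametrisation. Expansions of this kind are classical, see \cite{GH}.

\begin{lemma}\label{lem:collide}
Suppose $\theta_2(X)=1$. Then either $\sigma$ contracts $\Gamma_1$, or $d\sigma$ is invertible at a general point of $\Gamma_1$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a holomorphic map from an open subset of $\C^n$ to $\hX$ such that $t\mapsto[\gamma(t)]$ is a chart of $X_{\rm reg}$. For $v=(1,v_2,\dots,v_n)$, we denote derivatives of $\gamma$ along $v$ and along the coordinate directions by the subscripts $v$ and $1,\dots,n$. At the point $t$, put
\[
T=\langle\gamma,\gamma_1,\dots,\gamma_n\rangle=T_{\gamma(t)},\qquad M=T+\langle\gamma_{v1},\dots,\gamma_{vn}\rangle .
\]
Note that
\begin{equation}\label{eq:vv}
\gamma_{vv}=\gamma_{v1}+\sum_{j\geq2}v_j\gamma_{vj}\in M.
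\end{equation}

Write an unordered pair of nearby points as $t\pm\varepsilon v$. Then $t,v_2,\dots,v_n$ and $u=\varepsilon^2$ are local coordinates on $(X_{\rm reg})^{[2]}$, and $u=0$ defines the non-reduced subschemes. The line $\langle Z\rangle$ is spanned by
\begin{align*}
a&=\frac{\gamma(t+\varepsilon v)+\gamma(t-\varepsilon v)}{2}=\gamma+\frac u2\gamma_{vv}+O(u^2),\\
b&=\frac{\gamma(t+\varepsilon v)-\gamma(t-\varepsilon v)}{2\varepsilon}=\gamma_v+\frac u6\gamma_{vvv}+O(u^2),
\end{align*}
which are holomorphic in $(t,v,u)$. So $\sigma$ lifts to the map $(t,v,u,\lambda,\mu)\mapsto\lambda a+\mu b$. At $u=0$, its partial derivatives with respect to $\lambda$, $\mu$, $v_j$, $t_i$ and $u$ are
\[
\gamma,\qquad \gamma_v,\qquad \mu\gamma_j\ \ (j\geq2),\qquad \lambda\gamma_i+\mu\gamma_{vi},\qquad \frac\lambda2\gamma_{vv}+\frac\mu6\gamma_{vvv}.
\]
When $\mu\neq0$, the derivatives other than the last span $M$, and all of them together span $M+\C\gamma_{vvv}$.

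Suppose that $\Gamma_1$ is not contracted. Then $\dim M=2n+1$ for general $(t,v)$, and we have to show that $\gamma_{vvv}\notin M$. Fix a general $t$ and let $x=\gamma(t)$, so that $\tau_x$ is birational. The numbers $\varepsilon,v_2,\dots,v_n$ are local coordinates on the blow-up of $X_{\rm reg}$ at $[x]$, and the exceptional divisor $E$ is given by $\varepsilon=0$. In these coordinates $\tau_x$ is given by
\begin{equation}\label{eq:tau}
\varepsilon^{-2}\gamma(t+\varepsilon v)\equiv\frac12\gamma_{vv}+\frac\varepsilon6\gamma_{vvv}+O(\varepsilon^2)\pmod T.
\end{equation}
By (\ref{eq:vv}) and $\dim M=2n+1$, the vectors $\gamma_{vv},\gamma_{v2},\dots,\gamma_{vn}$ form a basis of $M/T$ for general $v$. So $\tau_x$ is regular at a general point of $E$, and its restriction to $E$ is an immersion there. By Lemma~\ref{lem:birational}(i), $\tau_x$ is a local isomorphism at a general point of $E$. In view of (\ref{eq:tau}), this says that $\gamma_{vv},\gamma_{v2},\dots,\gamma_{vn},\gamma_{vvv}$ span $V/T$. Hence $\gamma_{vvv}\notin M$.
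\end{proof}

\subsection{Varieties with one apparent double point}

Let $\Sigma(X)\subset\PP(V)$ be the union of the lines $\langle Z\rangle$ over all $Z\in X^{[2]}$ that meet $\Sing X$. This is a closed set, and it is empty when $X$ is smooth. We can now prove the first main result.

\begin{theorem}\label{thm:two}
Let $X\subset\PP^{2n+1}$ be a variety of dimension $n\geq1$ that lies in no hyperplane. Suppose that $X$ is smooth or, more generally, that $\dim\Sigma(X)\leq2n-1$. Then $X$ has one apparent double point if and only if the projection of $X$ from a general tangent space is a birational map to $\PP^n$.
\end{theorem}
\begin{proof}
If $\delta_2(X)=1$, then $\theta_2(X)=1$ by Proposition~\ref{prop:easy}. Conversely, suppose $\theta_2(X)=1$. Then $\sigma$ is dominant, by the same proposition. The map $\sigma$ extends to the $\PP^1$-bundle over the projective scheme $X^{[2]}$, and the added points map into $\Sigma(X)$. So $\sigma$ is proper over the complement of $\Sigma(X)$, a set of codimension at least two.

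Let $\Gamma\subset P$ be a prime divisor along which $d\sigma$ is singular. We show that $\Gamma$ is contracted.
\begin{itemize}
\item If $\Gamma\subseteq\Gamma_0$, then $\sigma(\Gamma)\subseteq X$, and $\dim X=n<2n=\dim\Gamma$.
\item If $\Gamma=\Gamma_1$, then it is contracted by Lemma~\ref{lem:collide}.
\item Otherwise, a dense subset of $\Gamma$ is the image of a prime divisor $F\subset\cU$ on which $T_x\cap T_y\neq0$. By Lemma~\ref{lem:flex}, $\dim\Phi(F)\leq2n$. Since $F$ is invariant under simultaneous scaling, $\Phi(F)$ is a cone, and so $\dim\sigma(\Gamma)\leq2n-1$.
\end{itemize}
Lemma~\ref{lem:cover} now shows that $\sigma$ is birational, that is, $\delta_2(X)=1$.
\end{proof}

\begin{corollary}\label{cor:mild}
Conjecture~\ref{conj} holds for $h=2$ if $X$ is normal and all its Zariski tangent spaces have dimension at most $n+1$.
\end{corollary}
\begin{proof}
Normality gives $\dim\Sing X\leq n-2$. The set $\Sigma(X)$ lies in the union of the join of $\Sing X$ with $X$ and the embedded tangent spaces at the singular points. Each of these two sets has dimension at most $(n-2)+(n+1)=2n-1$.
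\end{proof}

\section{Extension Operations and Counterexamples}\label{sec:ext}

\subsection{Linear extensions}

We now enlarge Example~\ref{ex:join}. Each summand receives $f$ new unknowns and the measurement receives $hf$ new coordinates, in which the new unknowns occur linearly.

\begin{setup}\label{setup:ext}
Let $h,k\geq2$ and $f\geq1$. Let $A(s)$ and $B(s)$ be matrices of sizes $hf\times k$ and $hf\times f$ whose entries are polynomials in $s=(s_1,\dots,s_k)$. Suppose that
\begin{equation}\label{eq:stable}
\det\big(B(s^1)\ \cdots\ B(s^h)\big)\neq0\qquad\text{for general } s^1,\dots,s^h\in\C^k.
\end{equation}
For $\xi=(s,w,z)\in\C^k\times\C^k\times\C^f$, define
\[
\varphi(\xi)=\big(w_1\nu(s_1),\dots,w_k\nu(s_k),\ A(s)w+B(s)z\big)\in V:=(\C^{2h})^k\oplus\C^{hf}.
\]
The image of $\varphi$ is a cone. Let $X_{A,B}\subset\PP(V)$ be the closure of its projectivisation, and put $n=2k+f-1$, so that $\dim V=h(n+1)$.
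\end{setup}

\begin{prop}\label{prop:ext}
Assume Setup~\ref{setup:ext}. Then $X=X_{A,B}$ has dimension $n$ and lies in no hyperplane, and
\[
\theta_h(X)=1,\qquad\delta_h(X)=(h!)^{k-1}.
\]
\end{prop}
\begin{proof}
Fix general points $\xi^i=(s^i,w^i,z^i)$ for $1\leq i\leq h-1$, and a general vector $(p_1,\dots,p_k,q)\in V$. Consider the equation
\begin{equation}\label{eq:lin}
\varphi(\xi)+\sum_{i=1}^{h-1}d\varphi_{\xi^i}(\dot s^i,\dot w^i,\dot z^i)=(p_1,\dots,p_k,q)
\end{equation}
in the unknowns $\xi=(s,w,z)$ and $\dot s^i,\dot w^i,\dot z^i$. Its $j$-th block is Equation (\ref{eq:rnc}) with $c_i=s^i_j$, $a_i=\dot w^i_j$ and $b_i=w^i_j\dot s^i_j$. So the first $k$ blocks have exactly one solution $(s,w,\dot s^i,\dot w^i)$, and $s$ is general. The last block then reads
\[
B(s)z+\sum_{i=1}^{h-1}B(s^i)\dot z^i=q',
\]
where $q'$ is already determined. By (\ref{eq:stable}), it has exactly one solution. Hence so does (\ref{eq:lin}).

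Uniqueness shows that each $d\varphi_{\xi^i}$ is injective. So $\dim X=n$, and the image of $d\varphi_{\xi^i}$ is the tangent space $T_{\varphi(\xi^i)}$. Solvability shows that $X$ spans $\PP(V)$. Let $W$ be the sum of these $h-1$ tangent spaces. Then the unique solvability of (\ref{eq:lin}) says that $\xi\mapsto\varphi(\xi)+W$ is birational onto $V/W$. Therefore $\varphi$ is birational onto the cone over $X$, and $\theta_h(X)=1$.

It remains to count the ordered solutions of $\sum_{i=1}^h\varphi(\xi^i)=(p_1,\dots,p_k,q)$, where now all the $\xi^i$ are unknown. By Sylvester's theorem, the first $k$ blocks have $(h!)^k$ solutions $(s^i,w^i)_{i=1}^h$. The determinant in (\ref{eq:stable}) is non-zero at each of them, because its zero set in the $2hk$-dimensional space of all $(s^i,w^i)$ cannot dominate $(\C^{2h})^k$. So each solution extends in exactly one way to a solution of the last block. Thus $\deg\Phi=(h!)^k$.
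\end{proof}

\subsection{Smooth counterexamples}

We want to choose $A$ and $B$ so that $X_{A,B}$ is smooth. For this we use the following variant of the usual dimension count for general projections.

\begin{lemma}\label{lem:embed}
Let $Y$ be a smooth projective variety of dimension $n$ and let $L$ be a very ample line bundle on $Y$. Let $U_0\subset H^0(Y,L)$ be a subspace whose base locus has codimension at least two, and whose associated rational map has image of dimension at least two. If $N\geq2n-1$, then $U_0$ together with $N$ general sections of $L$ defines a closed embedding of $Y$.
\end{lemma}
\begin{proof}
For $Z\in Y^{[2]}$, let $\rho(Z)$ be the rank of the restriction map $U_0\to H^0(Z,L|_Z)\cong\C^2$.

\begin{claim}\label{claim:strata}
The closed sets $\{\rho\leq1\}$ and $\{\rho=0\}$ have dimension at most $2n-2$ and $2n-3$, respectively.
\end{claim}
\begin{proof}
The map given by $U_0$ is regular with non-zero differential at a general point. So a general non-reduced $Z$ has $\rho(Z)=2$. If $\{\rho\leq1\}$ contained a divisor, we would therefore obtain a divisor of pairs $(y,y')\in Y\times Y$ with $\rho(\{y,y'\})\leq1$. Such a divisor dominates one of the factors, say the first. However, for general $y$, every such $y'$ lies in the base locus or in the fibre through $y$, and both have codimension at least two. This proves the first bound.

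If $\rho(Z)=0$, then $Z$ is supported on the base locus. Such $Z$ depend on at most $2(n-2)$ parameters if they are reduced, and on at most $(n-2)+(n-1)$ parameters otherwise.
\end{proof}

Since $L$ is very ample, $H^0(Y,L)\to H^0(Z,L|_Z)$ is surjective for every $Z$. Consider the $N$-tuples of sections that, together with $U_0$, fail to span $H^0(Z,L|_Z)$. There are none if $\rho(Z)=2$. They form a set of codimension $N$ if $\rho(Z)=1$, and of codimension $N-1$ if $\rho(Z)=0$. Since $N>2n-2$ and $N-1>2n-3$, Claim~\ref{claim:strata} shows that a general $N$-tuple fails for no $Z$. A linear system that separates all subschemes of length two defines a closed embedding.
\end{proof}

The second main result follows.

\begin{theorem}\label{thm:smooth}
Let $h\geq3$ and $k\geq2$, and let $f$ be an integer with $(h-2)f\geq4k-3$. Put $n=2k+f-1$. Then $(\PP^1)^k\times\PP^{k+f-1}$ has a closed embedding in $\PP^{h(n+1)-1}$ whose image $X$ lies in no hyperplane and satisfies
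\[
\theta_h(X)=1,\qquad\delta_h(X)=(h!)^{k-1}.
\]
In particular, Conjecture~\ref{conj} fails for a smooth variety of dimension $n$ whenever $h\geq3$ and $(h-2)(n-3)\geq5$.
\end{theorem}
\begin{proof}
Let $m=2h-1$, $Y=(\PP^1)^k\times\PP^{k+f-1}$ and $L=\cO(m,\dots,m,1)$. Use affine coordinates $s_j=a_j/b_j$ on the copies of $\PP^1$ and homogeneous coordinates $(w,z)$ on the last factor. The sections of $L$ are the polynomials that are linear forms in $(w,z)$ and have degree at most $m$ in each $s_j$.

Let $U_0$ be spanned by the $w_js_j^i$ with $1\leq j\leq k$ and $0\leq i\leq m$. In homogeneous form these sections are
\[
w_j\,a_j^i\,b_j^{m-i}\prod_{l\neq j}b_l^m.
\]
As $k\geq2$, they have no common factor, so the base locus of $U_0$ has codimension at least two. The functions $s_1$ and $s_2$ are ratios of members of $U_0$, so the image of the associated map has dimension at least two.

Choose $hf$ general sections of $L$ and write them as the rows of $A(s)w+B(s)z$. Condition (\ref{eq:stable}) is an open condition on $B$. It holds for $B(s)=(1,s_1,\dots,s_1^{h-1})^{\top}\otimes I_f$, by the Vandermonde determinant, so it holds for our general choice. We have $hf\geq2f+4k-3=2n-1$. By Lemma~\ref{lem:embed}, the chosen sections together with $U_0$ embed $Y$. The image is $X_{A,B}$, and Proposition~\ref{prop:ext} applies. The last statement is the case $k=2$, where $f=n-3$.
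\end{proof}

\begin{example}
There are smooth counterexamples of dimension $8$ in $\PP^{26}$ for $h=3$, and of dimension $4$ in $\PP^{5h-1}$ for every $h\geq7$. For any fixed $h\geq3$, letting $k$ grow gives smooth varieties with $\theta_h=1$ and $\delta_h$ arbitrarily large.
\end{example}

\subsection{Linearly normal counterexamples}

The embeddings in Theorem~\ref{thm:smooth} are given by incomplete linear systems. The conjecture also fails for complete ones.

\begin{theorem}\label{thm:normal}
Let $h\geq6$ be a multiple of $3$. Then there is a smooth, linearly normal variety $X\subset\PP^{8h-1}$ of dimension $7$ with $\theta_h(X)=1$ and $\delta_h(X)=h!$.
\end{theorem}
\begin{proof}
Write $h=3(a+1)$ with $a\geq1$, and let $m=2h-1$ and $S=\PP^1\times\PP^1$. Two copies of a twist of the Euler sequence of the second factor give
\[
0\to\cO(a,0)^{2}\to\cO(a,1)^{4}\to\cO(a,2)^{2}\to0.
\]
Two coprime binary forms of degree $m-a$ define a surjection $\cO(a,0)^2\to\cO(m,0)$. Let $\cE_1$ be the quotient of $\cO(a,1)^4$ by its kernel. Then $\cE_1$ is an extension of $\cO(a,2)^2$ by $\cO(m,0)$, so it is a vector bundle. Define $\cE_2$ in the same way with the two factors exchanged, and let $\cE=\cE_1\oplus\cE_2$. We obtain
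\[
0\to\cE_0\to\cE\to\cF\to0,\qquad\cE_0=\cO(m,0)\oplus\cO(0,m),\quad\cF=\cO(a,2)^2\oplus\cO(2,a)^2.
\]

Let $Y$ be the bundle of one-dimensional quotients of $\cE$. It is smooth of dimension $7$. Since $\cE$ is a quotient of a direct sum of very ample line bundles, the tautological bundle $\cO_Y(1)$ is very ample. As $H^1(S,\cE_0)=0$, the space $H^0(Y,\cO_Y(1))=H^0(S,\cE)$ is an extension of $H^0(S,\cF)$ by $H^0(S,\cE_0)$. Both of these have dimension $4h$. Let $X\subset\PP^{8h-1}$ be the image of $Y$ under the complete linear system.

Over the affine chart $\C^2\subset S$, trivialise the line bundles and split the sequence. This gives fibre coordinates $w=(w_1,w_2)$ and $z\in\C^4$ corresponding to $\cE_0$ and $\cF$. The sections of $\cE_0$ are spanned by the $w_js_j^i$ with $0\leq i\leq m$. Lifts of a basis of $H^0(S,\cF)$ form the rows of $A(s)w+B(s)z$, where $B(s)$ is the matrix of values of that basis at $s$. Each of the four summands of $\cF$ has an $h$-dimensional space of sections, on which $h$ general points impose independent conditions. So (\ref{eq:stable}) holds. Thus $X=X_{A,B}$ with $k=2$ and $f=4$, and Proposition~\ref{prop:ext} applies.
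\end{proof}

\subsection{Non-degenerate Gauss maps}

Smooth non-linear varieties have finite Gauss map \cite{Zak}. So Theorem~\ref{thm:smooth} refutes the amended conjecture for every $h\geq3$. The following example refutes it for $h=2$. It also shows that the hypothesis on singularities in Theorem~\ref{thm:two} cannot be replaced by non-degeneracy of the Gauss map.

\begin{theorem}\label{thm:gauss}
Let $\nu(s)=(1,s,s^2,s^3)$, and let $X\subset\PP^9$ be the fourfold parametrised by
\[
\varphi=\big(w_1\nu(s_1),\ w_2\nu(s_2),\ z,\ s_1z+s_2w_1\big).
\]
Then the Gauss map of $X$ is birational onto its image, $\theta_2(X)=1$ and $\delta_2(X)=2$.
\end{theorem}
\begin{proof}
This is Setup~\ref{setup:ext} with $h=k=2$, $f=1$ and $B(s)=(1,s_1)^{\top}$. So Proposition~\ref{prop:ext} gives the two degrees. The tangent space $T$ at a general point is spanned by
\begin{gather*}
(\nu(s_1),0,0,s_2),\qquad(0,\nu(s_2),0,0),\qquad(0,0,1,s_1),\\
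(\nu'(s_1),0,0,z/w_1),\qquad(0,\nu'(s_2),0,w_1/w_2).
\end{gather*}
The projections of $T$ to the first two blocks are tangent lines of the twisted cubic, so $T$ determines $s_1$ and $s_2$. The vectors of $T$ that vanish in both blocks are the multiples of $(0,0,1,s_1)$, so $(0,0,0,1)\notin T$. Hence $T$ contains exactly one vector of the form $(\nu'(s_1),0,0,*)$ and exactly one of the form $(0,\nu'(s_2),0,*)$. So $T$ also determines $z/w_1$ and $w_1/w_2$, and therefore the point of $X$.
\end{proof}

\section{Conclusion}\label{sec:concl}

By Theorems~\ref{thm:two} and~\ref{thm:smooth}, Bronowski's conjecture holds for all smooth varieties when $h=2$, and for no larger $h$. The difference lies in the compactification of the measurement map. A subscheme of length two always spans a line, so for smooth $X$ the secant map extends to a proper morphism over the Hilbert scheme. A subscheme of length three or more can be linearly dependent, and this extension is then no longer available. We finish with some questions that our results leave open.

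Theorem~\ref{thm:smooth} needs $(h-2)(n-3)\geq5$, and we do not know whether this range is optimal. In particular, does the conjecture hold for smooth threefolds for every $h$? It would also be interesting to know whether there is a smooth, linearly normal counterexample with $h=3$.

Ciliberto and Russo \cite{CR06} proposed a generalisation of the conjecture to larger ambient spaces. It relates varieties of minimal secant degree to birational tangential projections onto varieties of minimal degree. Theorem~\ref{thm:two} treats the case of secant lines in $\PP^{2n+1}$. A natural next step is to extend it to smooth varieties in $\PP^N$ with $N>2n+1$.

\end{document}
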